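\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\om}{\omega}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\RAT}{\mathrm{RAT}_\om}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\lag}{\mathrm{lag}}
\newcommand{\drift}{\mathrm{drift}}
\newcommand{\proo}{\noindent{\bf Proof.} }
\newcommand{\ep}{\hfill$\square$\medskip}

\title{On the Accepting Power of Almost Synchronous\\ $2$-Tape B\"uchi Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Finkel proved that $2$-tape B\"uchi automata accept $\bS^0_\alpha$-complete and $\bP^0_\alpha$-complete relations for every non null recursive ordinal $\alpha$, and later that they reach the Wadge degrees of all effective analytic Borel sets. We determine how far apart the two heads must be allowed to move for each of these results to hold. The first one holds for automata whose heads can drift apart more slowly than any unbounded function, although a bounded distance yields only regular $\om$-languages. The second one holds for a distance $f(n)+O(1)$ after $n$ letters if and only if $f(n)=\Omega(\log n)$.
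\end{abstract}

\noindent{\small{\bf Keywords:} $2$-tape B\"uchi automata; infinitary rational relations; delay; Borel hierarchy; Wadge degrees; complete sets.}

\section{Introduction}

Finite automata on infinite words go back to B\"uchi \cite{bu62}. The languages they accept, the regular $\om$-languages, are topologically simple: each is a boolean combination of $\bP^0_2$-sets \cite{pp}. An automaton with two tapes and two independent heads accepts an infinitary rational relation \cite{gn}. Simonnet \cite{sim} and Lescow and Thomas \cite{lt} asked how complex such relations can be.

Finkel \cite{stacs} showed that there are $\bS^0_\alpha$-complete and $\bP^0_\alpha$-complete infinitary rational relations for every non null recursive ordinal $\alpha$. He then proved in \cite{wadge}, using his work on counter automata \cite{mscs}, that these relations have the same Borel Wadge degrees as the effective analytic sets, that is, as the $\om$-languages of B\"uchi Turing machines. In both papers a counter is stored in the relative position of the heads. On the coded inputs, the distance between the heads is of order $\sqrt n$ after $n$ letters.

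Some asynchrony is necessary, since an automaton whose heads stay at a bounded distance can be resynchronized and accepts a regular $\om$-language; see Frougny and Sakarovitch \cite{fs}. For finite words, bounds on this distance were also studied by Ibarra and Tran \cite{it}, and by E\u{g}ecio\u{g}lu, Ibarra and Tran \cite{eit}. As in \cite{eit}, we require the bound along at least one successful computation on each accepted input. Unlike there, we let the bound grow.

Let $f:\N\to\N$ be non-decreasing, and let $\RAT(f)$ be the class of relations accepted with the heads at distance at most $f(n)+O(1)$ after $n$ letters. We find exactly the functions $f$ for which Finkel's two theorems hold in $\RAT(f)$.
\begin{itemize}
\item $\RAT(f)$ contains $\bS^0_\alpha$-complete and $\bP^0_\alpha$-complete relations for all non null recursive $\alpha$ if and only if $f$ is unbounded. The automata do not depend on $f$: each accepted pair has successful computations in which the heads move at different speeds as rarely as one wishes. We call such automata \emph{almost synchronous}. They reach every Borel rank of an effective analytic set.
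\item Every effective analytic set, Borel or not, is Wadge equivalent to a relation in $\RAT(f)$ if and only if $\liminf f(n)/\log n>0$. Below this threshold a degree is lost at every recursive successor rank $\geq2$.
\end{itemize}

We borrow two ideas from \cite{stacs}: blocks of equal length carry a counter value from one step to the next, and malformed inputs are accepted. Padding the coding of \cite{stacs} does not give the first result, because a pair with too little padding must either be rejected or have slow computations too. We use instead a coding in which each piece of information is repeated infinitely often, so that the automaton can wait as long as it likes before reading it.

Section 2 introduces the automata and the notion of delay, and Section 3 collects the topological facts we need. Almost synchronous automata are treated in Section 4, and the logarithmic threshold in Section 5.

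\section{$2$-tape automata and counter automata}

The empty word is $\lambda$. The $n$-th letter of a word $x$ is $x(n)$, for $n\geq1$, and $x[n]=x(1)\ldots x(n)$. We write $2^\om$ for $\{0,1\}^\om$. A \emph{quotient} of an $\om$-language $L$ is a set $u^{-1}L=\{x\mid ux\in L\}$, where $u$ is a finite word. An $\om$-language is \emph{finite-state} if it has finitely many quotients \cite{sta}. A relation $R\subseteq\Sigma^\om\times\Gamma^\om$ is viewed as an $\om$-language over $\Sigma\times\Gamma$. A \emph{bound} is a non-decreasing function from $\N$ to $\N$.

\begin{definition}
A $2$-tape B\"uchi automaton $\cT=(K,\Sigma,\Gamma,\Delta,q_0,F)$ has a finite set of states $K$, finite alphabets $\Sigma$ and $\Gamma$, a finite set of transitions $\Delta\subseteq K\times\Sigma^\star\times\Gamma^\star\times K$, an initial state $q_0$ and a set $F\subseteq K$ of accepting states. A computation on $(x,y)\in\Sigma^\om\times\Gamma^\om$ is a sequence of transitions $(q_{t-1},u_t,v_t,q_t)_{t\geq1}$ with $x=u_1u_2\ldots$ and $y=v_1v_2\ldots$. It is successful if $q_t\in F$ for infinitely many $t$. The relation $R(\cT)$ consists of the pairs that have a successful computation.
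\end{definition}

Given a computation, let $i_t=|u_1\ldots u_t|$ and $j_t=|v_1\ldots v_t|$, and put
\[
\mu_t=\min(i_t,j_t),\qquad \lag_t=|i_t-j_t|,\qquad \drift_t=\sum_{s\leq t}\bigl|\,|u_s|-|v_s|\,\bigr|.
\]
Thus $\lag_t\leq\drift_t$. A transition is \emph{synchronous} if it reads equally many letters on both tapes. Such transitions add nothing to the drift.

\begin{definition}
Let $f$ be a bound. A computation is \emph{$f$-slow} if $\drift_t\leq f(\mu_t)$ for all $t$.
\begin{enumerate}
\item $\cT$ has \emph{delay $f$} if there is a constant $c$ such that every pair in $R(\cT)$ has a successful computation with $\lag_t\leq f(\mu_t)+c$ for all $t$. The relations accepted by such automata form the class $\RAT(f)$.
\item $\cT$ is \emph{almost synchronous} if, for every unbounded bound $f$, every pair in $R(\cT)$ has an $f$-slow successful computation. We then also call $R(\cT)$ almost synchronous.
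\end{enumerate}
\end{definition}

An almost synchronous relation belongs to $\RAT(f)$ for every unbounded $f$. A regular $\om$-language over $\Sigma\times\Gamma$ is accepted with drift $0$. The \emph{union} of finitely many automata is the automaton that chooses one of them with its first transition and then follows it. We write $\cT_{\neq}$ for an automaton with only synchronous transitions that accepts $\{(x,y)\in\Gamma^\om\times\Gamma^\om\mid x\neq y\}$.

\begin{definition}
A \emph{counter automaton} $\cA$ over an alphabet $X$ has finitely many states, an initial state, accepting states, and $k\geq1$ counters with values in $\N$, initially $0$. A transition $(q,a,\iota,q')$ reads one letter $a\in X$ and executes one instruction $\iota$ among $\mathrm{nop}$, $\mathrm{inc}_i$, $\mathrm{dec}_i$, $\mathrm{zero}_i$, where $1\leq i\leq k$. These respectively do nothing, increment counter $i$, decrement it if it is positive, and test that it is $0$; an impossible decrement or a failed test blocks the run. The language $L(\cA)\subseteq X^\om$ is defined by the B\"uchi condition.

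A step is \emph{idle} if its instruction is $\mathrm{nop}$. The automaton $\cA$ is \emph{patient} if, for every $\sigma\in L(\cA)$ and every unbounded bound $g$, there is an accepting run on $\sigma$ in which, for all $n$, at most $g(n)$ of the first $n$ steps are not idle.
\end{definition}

While ignoring the letters it reads, a counter automaton can compute any recursive function of its counters \cite{min}.

\section{Borel and Wadge hierarchies}

We use the Cantor topology and the Borel classes $\bS^0_\alpha$, $\bP^0_\alpha$, $\bD^0_\alpha$, for $1\leq\alpha<\om_1$, as in \cite{kec}. The \emph{rank} of a Borel set is the least $\alpha$ such that it lies in $\bS^0_\alpha\cup\bP^0_\alpha$. We write $L\leq_W L'$ if $L=g^{-1}(L')$ for a continuous map $g$, and $L\equiv_W L'$ if both $L\leq_W L'$ and $L'\leq_W L$. The classes of $\equiv_W$ are the \emph{Wadge degrees}. A set is \emph{complete} for a class if it belongs to it and every member of the class is $\leq_W$ it.

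The \emph{effective analytic} sets form the lightface class $\Sigma^1_1$, which contains all infinitary rational relations. As usual, $\Delta^1_1$ consists of the $\Sigma^1_1$-sets with $\Sigma^1_1$ complement. For non null recursive $\alpha$ there are $\bS^0_\alpha$-complete and $\bP^0_\alpha$-complete sets in $\Delta^1_1$ \cite{mos}. Every $\Sigma^1_1$ $\om$-language is Wadge equivalent to a $\Sigma^1_1$-subset of $2^\om$.

Let $\cC_{\alpha,m}$ be the class of symmetric differences of $m$ sets in $\bS^0_\alpha$. These classes increase with $m$, and their union $\cB_\alpha$ is the boolean algebra generated by $\bS^0_\alpha$. We use the following facts.

\begin{enumerate}
\item[(F1)] $\cC_{\alpha,m}\neq\cB_\alpha$ in $2^\om$. Indeed $\cC_{\alpha,m}$ inherits a universal set from $\bS^0_\alpha$, so by diagonalization it is not closed under complement.
\item[(F2)] Every $\om$-language in $\cB_1$ is Wadge equivalent to a regular one. There are also regular complete sets for $\bS^0_1$, $\bP^0_1$, $\bS^0_2$ and $\bP^0_2$ \cite{wag,sel}.
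\item[(F3)] If $E\subseteq2^\om$ is analytic and $E\notin\cB_1$, then $D\leq_W E$ for all $D\in\cB_1$. For Borel $E$ this follows from Wadge's Lemma \cite[21.14]{kec}: otherwise $E$ would reduce to the complement of $D$. If $E$ is not Borel, Hurewicz's Theorem \cite[21.18]{kec} gives a Cantor set $C$ such that $C\setminus E$ is countable and dense in $C$. Then $E\cap C$ is Borel and not in $\bS^0_2$, and the first case applies in $C$.
\item[(F4)] The set $\{(m_n)\in\N^\om\mid m_n\to\infty\}$ is $\bP^0_3$-complete \cite[23.2]{kec}.
\end{enumerate}

\section{Topology and almost synchronous relations}

We first simulate counter automata. Let $X$ be an alphabet with $0\notin X$, and let $\Gamma=X\cup\{0\}$. A word $z\in\Gamma^\om$ with infinitely many letters in $X$ has a unique form
\begin{equation}\label{form}
z=0^{m_1}a_1\,0^{m_2}a_2\,0^{m_3}a_3\ldots\qquad(a_n\in X).
\end{equation}
We put $\pi(z)=a_1a_2a_3\ldots$, and we call $z$ \emph{sparse} if moreover $m_n\to\infty$. The set $\Sp$ of sparse words is in $\bP^0_3$.

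Let $\cA$ be a counter automaton over $X$ with $k$ counters, and let $r_1<\dots<r_k$ be the first $k$ primes. Following Minsky \cite{min}, we represent counter values $c_1,\dots,c_k$ by one integer, their \emph{code} $d=r_1^{c_1}\cdots r_k^{c_k}-1$. For a letter $a\in X$ and an instruction $\iota$, let $E_{a,\iota}$ be the set of pairs $(a0^{d'},0^da)$ with $d,d'\geq0$ that satisfy the condition below, where $r=r_i$.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\iota&\text{condition}&\text{rational expression for }E_{a,\iota}\\[2pt]
\mathrm{nop}&d'=d&(a,a)\cup(a,0)(0,0)^\star(0,a)\\
\mathrm{zero}_i&d'=d,\ r\nmid d+1&\text{the same, counting $d$ modulo $r$}\\
\mathrm{inc}_i&d'+1=r(d+1)&(a0^{r-1},\lambda)(0^r,0)^\star(\lambda,a)\\
\mathrm{dec}_i&r(d'+1)=d+1&(a,0^{r-1})(0,0^r)^\star(\lambda,a)
\end{array}
\]
When $d$ is a code, the condition says that $\iota$ can be executed and leads to the code $d'$.

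Define $\cT_\cA$ by replacing each transition $(q,a,\iota,q')$ of $\cA$ with a finite automaton that goes from $q$ to $q'$ and reads the pairs in $(0,0)^\star E_{a,\iota}$, following the expressions above. Its intermediate states are new and not accepting. A passage from $q$ to $q'$ is called a \emph{round}. An idle round adds nothing to the drift, and any other round adds at most $(d+1)+(d'+1)$.

\begin{lemma}\label{sim}
Let $z\in\Gamma^\om$.
\begin{enumerate}
\item $(z,z)\in R(\cT_\cA)$ iff $z$ has the form (\ref{form}) and $\cA$ has an accepting run on $\pi(z)$ such that, for all $n$, the code $d_n$ before step $n$ is at most $m_n$.
\item If $\cA$ is patient, $z$ is sparse and $\pi(z)\in L(\cA)$, then $(z,z)$ has an $f$-slow successful computation for every unbounded bound $f$.
\end{enumerate}
\end{lemma}

\proo 1. A successful computation consists of infinitely many rounds, and the $n$-th round reads a pair $(0^{e_n}a_n0^{d'_n},\,0^{e_n+d_n}a_n)$. Put $d'_0=0$. Both tapes contain $z$ exactly when $z$ has the form (\ref{form}) and
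\[
d'_{n-1}+e_n=m_n=e_n+d_n\qquad\text{for all }n\geq1.
\]
This means that $d_n=d'_{n-1}$ and $e_n=m_n-d_n$. So the rounds describe an accepting run of $\cA$ with $d_n\leq m_n$. Conversely, such a run gives a successful computation by taking $e_n=m_n-d_n$.

2. Let $r=r_k$ and $g(0)=0$. For $n\geq1$, let $g(n)$ be the largest $s\geq1$ such that
\[
r^s\leq\min_{l\geq n}m_l\qquad\text{and}\qquad 2sr^s\leq f(n-1),
\]
and let $g(n)=0$ if there is no such $s$. Both right-hand sides are non-decreasing and tend to infinity, so $g$ is an unbounded bound. Take the accepting run that patience provides for $g$. Every code $d$ that occurs up to the end of step $n$ satisfies $d+1\leq r^{g(n)}$. In particular $d_n\leq m_n$, so the run gives a successful computation on $(z,z)$. During round $n$, each head has read at least $n-1$ letters, and the drift is at most $2g(n)r^{g(n)}\leq f(n-1)$. \ep

\begin{lemma}\label{rel}
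If $\cA$ is patient, the following relation is almost synchronous:
\[
\{(x,y)\in\Gamma^\om\times\Gamma^\om\mid x\neq y\}\ \cup\ \{(z,z)\mid z\notin\Sp\text{ or }\pi(z)\in L(\cA)\}.
\]
\end{lemma}

\proo A word $z$ is not sparse iff it has finitely many letters in $X$, or there is $d\geq1$ such that $z(i)$ and $z(i+d)$ are both in $X$ for infinitely many $i$. Let $\cT'$ guess which case holds. It checks the first case synchronously. In the second case it reads synchronously for a while, moves the first head alone over $d\geq1$ letters, and then reads synchronously forever. In this last phase it visits an accepting state whenever both heads read letters of $X$.

Thus $(z,z)\in R(\cT')$ iff $z\notin\Sp$. Given an unbounded bound $f$, the $d$ moves of the first head can be postponed until $f(\mu_t)\geq d$, which gives an $f$-slow computation.

By Lemma \ref{sim}, the union of $\cT_{\neq}$, $\cT'$ and $\cT_\cA$ accepts the relation in the statement. Slow computations are supplied by $\cT_{\neq}$ when $x\neq y$, by $\cT'$ when $x=y\notin\Sp$, and by $\cT_\cA$ when $x=y\in\Sp$. \ep

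We now need patient automata with complicated languages. Take $X=\{1,\#\}$, and for $\sigma\in X^\om$ let
\[
\Inf(\sigma)=\{j\in\N\mid\text{the factor }\#1^j\#\text{ occurs infinitely often in }\sigma\}.
\]
Conditions on $\Inf(\sigma)$ are Muller conditions with infinitely many colours, as in \cite{gw}. For $L\subseteq2^\om$, let $\widehat L$ be the set of $\sigma\in X^\om$ such that
\begin{itemize}
\item for some $n\geq1$, both $2n$ and $2n+1$ are in $\Inf(\sigma)$, or
\item for some $x\in L$, we have $2n+x(n)\in\Inf(\sigma)$ for all $n\geq1$.
\end{itemize}

\begin{lemma}\label{pat}
If $L$ is in $\Sigma^1_1$, then $\widehat L$ is accepted by a patient counter automaton.
\end{lemma}

\proo Let $S\subseteq\N^\om$ consist of the sequences $(2n,2n+1,2n,2n+1,\ldots)$ for $n\geq1$ and the sequences $(2n+x(n))_{n\geq1}$ for $x\in L$. Then $\sigma\in\widehat L$ iff some $\nu\in S$ has all its terms in $\Inf(\sigma)$. Since $S$ is in $\Sigma^1_1$, there is a recursive tree $U$ such that $\nu\in S$ iff there is $\eta\in\N^\om$ with $(\nu[s],\eta[s])\in U$ for all $s$.

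The automaton works in stages $s=1,2,\ldots$, and keeps an integer encoding $(\nu[s-1],\eta[s-1])$ when stage $s$ begins. To \emph{wait} means to run an idle loop and leave it at a nondeterministically chosen time. Stage $s$ has four parts.
\begin{enumerate}
\item Wait.
\item Guess $\nu(s)$ and $\eta(s)$, update the stored integer, and block unless $(\nu[s],\eta[s])\in U$.
\item For $i=1,\dots,s$: put $\nu(i)$ in a counter, wait, and then read a factor $\#1^{\nu(i)}\#$, decrementing the counter on each $1$ and testing it for zero on the last $\#$.
\item Pass through the unique accepting state.
\end{enumerate}
The input is ignored except while these factors are being read.

An accepting run completes all stages. So it guesses some $\nu\in S$, and it reads $\#1^{\nu(i)}\#$ in every stage $s\geq i$. Hence its input is in $\widehat L$.

Conversely, let $\sigma\in\widehat L$, and fix suitable $\nu$ and $\eta$. With these guesses every stage can be completed, however late it starts, because all the required factors occur infinitely often. The number $N_s$ of non-idle steps in stage $s$ depends only on $\nu[s]$ and $\eta[s]$, and not on the waiting times. Given an unbounded bound $g$, start part 2 of stage $s$ only at a step $n$ with $g(n)\geq N_1+\dots+N_s$. The resulting run shows that the automaton is patient. \ep

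For $L\subseteq2^\om$ in $\Sigma^1_1$, Lemmas \ref{rel} and \ref{pat} give an almost synchronous relation
\[
R_L=\{(x,y)\mid x\neq y\}\ \cup\ \{(z,z)\mid z\notin\Sp\text{ or }\pi(z)\in\widehat L\}.
\]
The next lemma locates it in the Borel hierarchy.

\begin{lemma}\label{top}
\begin{enumerate}
\item If $L\in\bS^0_\beta$ and $\beta\geq2$, then $R_L\in\bS^0_{1+\beta}$. If $L\in\bP^0_\beta$ and $\beta\geq3$, then $R_L\in\bP^0_{1+\beta}$.
\item If $\theta:2^\om\to2^\om$ is a pointwise limit of continuous maps, then $\theta^{-1}(L)\leq_W R_L$. In particular $L\leq_W R_L$.
\end{enumerate}
\end{lemma}

\proo 1. The set $I_j$ of words $z$ of the form (\ref{form}) with $j\in\Inf(\pi(z))$ is in $\bP^0_2$. Put
\[
Z=(\Gamma^\om\setminus\Sp)\cup\bigcup_{n\geq1}(I_{2n}\cap I_{2n+1}),\qquad G=\bigcap_{n\geq1}(I_{2n}\cup I_{2n+1}),\qquad Y=G\setminus Z.
\]
Then $Z\in\bS^0_3$ and $G\in\bP^0_2$. For $z\in Y$, let $\varphi(z)$ be the unique $x\in2^\om$ such that $z\in I_{2n+x(n)}$ for all $n\geq1$. For $e\in\{0,1\}$ we have
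\[
\{z\in Y\mid\varphi(z)(n)=e\}=Y\setminus I_{2n+1-e}.
\]
So preimages of open sets under $\varphi$ are $\bS^0_2$ in $Y$. By induction on $\beta$, preimages of $\bS^0_\beta$-sets and $\bP^0_\beta$-sets are respectively $\bS^0_{1+\beta}$ and $\bP^0_{1+\beta}$ in $Y$. Hence $\varphi^{-1}(L)=Y\cap E$ for a set $E\subseteq\Gamma^\om$ in the class claimed for $R_L$. By the definition of $\widehat L$,
\[
R_L=\{(x,y)\mid x\neq y\}\ \cup\ \bigl((Z\cup(G\cap E))\times\Gamma^\om\bigr).
\]
The hypotheses on $\beta$ ensure that the claimed class contains $\bS^0_3$. It is closed under finite unions and intersections, so it contains $R_L$.

2. Let $\theta=\lim_t\theta_t$, with each $\theta_t$ continuous. For $u\in2^\om$, define the concatenation
\[
\sigma_u=\prod_{t\geq1}\ \prod_{n=1}^{t}\ \#\,1^{2n+\theta_t(u)(n)},
\]
and let $z_u=0\,\sigma_u(1)\,0^2\,\sigma_u(2)\,0^3\,\sigma_u(3)\ldots$. The map $u\mapsto(z_u,z_u)$ is continuous, $z_u$ is sparse, and $\Inf(\pi(z_u))=\{2n+\theta(u)(n)\mid n\geq1\}$. Therefore $(z_u,z_u)\in R_L$ iff $\theta(u)\in L$. \ep

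We can now prove the first main result.

\begin{theorem}\label{borel}
For every non null recursive ordinal $\alpha$, there are $\bS^0_\alpha$-complete and $\bP^0_\alpha$-complete relations accepted by almost synchronous $2$-tape B\"uchi automata.

More generally, let $\alpha$ be any non null countable ordinal. If some $\Sigma^1_1$-set is $\bS^0_\alpha$-complete (respectively, $\bP^0_\alpha$-complete, of Borel rank $\alpha$), then so is some almost synchronous relation. There is also a $\bS^1_1$-complete almost synchronous relation.
\end{theorem}

\proo Let $L\subseteq2^\om$ be in $\Sigma^1_1$. If $\alpha$ is infinite, then $1+\alpha=\alpha$. By Lemma \ref{top}, $L\leq_W R_L$, and $R_L$ belongs to $\bS^0_\alpha$ or $\bP^0_\alpha$ whenever $L$ does. This proves all the assertions for infinite $\alpha$. If $L$ is $\bS^1_1$-complete, then so is $R_L$, which is analytic. It remains to find complete relations for the finite levels. Levels $1$ and $2$ are covered by (F2).

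Let $\beta\geq2$ be finite, and let $L\in\Delta^1_1$ be $\bS^0_\beta$-complete. Then $R_L\in\bS^0_{\beta+1}$. Any $\bS^0_{\beta+1}$-set $D\subseteq2^\om$ is built by $\beta$ alternating layers of countable unions and intersections from a family $(F_i)_{i\geq1}$ of open or closed sets. Define $\psi:2^\om\to2^\om$ by $\psi(u)(i)=1$ iff $u\in F_i$. Each $F_i$ is a monotone limit of clopen sets, so $\psi$ is a pointwise limit of continuous maps. Applying the same layers to the clopen sets $\{v\mid v(i)=1\}$ gives a $\bS^0_\beta$-set $D'$ with $D=\psi^{-1}(D')$. Composing $\psi$ with a continuous reduction of $D'$ to $L$, we get $D\leq_W R_L$ from Lemma \ref{top}. So $R_L$ is $\bS^0_{\beta+1}$-complete. The same argument gives $\bP^0_{\beta+1}$-complete relations for $\beta\geq3$.

Only $\bP^0_3$ is left. Let $\cA$ be a counter automaton over a one-letter alphabet that at each step either idles or increments its counter, and accepts when it increments infinitely often. It is patient, and along an accepting run the codes tend to infinity. By Lemma \ref{sim}, $(z,z)\in R(\cT_\cA)$ iff $z$ is sparse, and such pairs have $f$-slow successful computations for all unbounded $f$. So the union of $\cT_{\neq}$ and $\cT_\cA$ is almost synchronous. It accepts $\{(x,y)\mid x\neq y\}\cup(\Sp\times\Gamma^\om)$, which is $\bP^0_3$-complete by (F4). \ep

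\begin{remark}
The relations of \cite{stacs} owe their complexity to one section. In contrast, every horizontal or vertical section of $R_L$ is $\Gamma^\om$ or the complement of a single point. All the complexity lies on the diagonal.
\end{remark}

\section{Wadge degrees and logarithmic delay}

We first show that a sublogarithmic delay restricts the Wadge degrees. The proof uses a shortest counterexample, as do the classical gap theorems for space complexity \cite{shl}.

\begin{lemma}\label{gap}
If $\liminf f(n)/\log n=0$, then every relation in $\RAT(f)$ is finite-state.
\end{lemma}

\proo Let $R=R(\cT)$, where $\cT$ has state set $K$ and delay $f$ with constant $c$. After splitting transitions and increasing $c$, we may assume that each transition reads at most one letter in all. Let $\Omega=\Sigma\times\Gamma$, and fix an integer $C\geq2$ such that
\[
(k+1)\,|\Omega|^k\,2^{|K|(2k+1)}\leq C^k\qquad\text{for all }k\geq1.
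\]
There are arbitrarily large $n$ with $f(n)\leq\frac12\log_Cn$. Taking $k=\lfloor\log_Cn\rfloor$ for a large such $n$, we obtain $k\geq1$ with
\begin{equation}\label{k}
f(C^k)+c\leq k.
\end{equation}

For $u\in\Omega^\star$, let $S(u)$ be the set of triples $(q,v,v')$ with the following property. At least one of the words $v,v'$ is empty, and some finite computation from the initial state, with lag at most $k$ throughout, ends in $q$ after reading all of $u$ except the suffixes $v$ and $v'$ of its two components.

The set $S(u)$ is determined by the last $\min(k,|u|)$ letters of $u$ and by the set of pairs $(q,|v|-|v'|)\in K\times[-k,k]$ that occur. So $S$ takes at most $C^k$ values. Moreover, for $a\in\Omega$, the set $S(ua)$ depends only on $S(u)$ and $a$. Indeed, a computation counted in $S(ua)$ has an initial part counted in $S(u)$, and its later lags are the differences between the lengths of the two unread words.

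Let $V(u)$ be the set of pairs $(x,y)$ such that $(vx,v'y)$ is accepted from state $q$ for some $(q,v,v')\in S(u)$. Then $V(u)$ depends only on $S(u)$, $V(u)\subseteq u^{-1}R$, and $V(\lambda)=R$. We claim that
\[
a^{-1}V(u)\subseteq V(ua)\qquad\text{for all }u\in\Omega^\star,\ a\in\Omega.
\]
Suppose not, and take a counterexample with $u$ as short as possible. The inclusion depends only on $S(u)$ and $a$. So $S$ takes distinct values on the prefixes of $u$, since otherwise we could delete a factor. Hence $|ua|\leq C^k$. Choose $w\in a^{-1}V(u)\setminus V(ua)$. Then $uaw\in R$, so $uaw$ has a successful computation with $\lag_t\leq f(\mu_t)+c$ for all $t$. Up to the first step at which one head has read $|ua|$ letters, we have $\mu_t\leq C^k$, and so $\lag_t\leq k$ by (\ref{k}). This gives $w\in V(ua)$, a contradiction.

By the claim and induction on $|u|$, we get $u^{-1}R=V(u)$ for all $u$. So $R$ has at most $C^k$ quotients. \ep

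\begin{lemma}\label{miss}
For every non null recursive ordinal $\alpha$, there is a $\Delta^1_1$-set of Borel rank $\alpha+1$ that is not Wadge equivalent to any finite-state $\om$-language.
\end{lemma}

\proo Let $P\subseteq2^\om$ be a $\bS^0_\alpha$-complete set in $\Delta^1_1$. For $n\geq1$, view each element of $2^\om$ as $n$ interleaved words, and let $L_n$ be the set of elements for which an odd number of these words are in $P$. Then $L_n$ is complete for $\cC_{\alpha,n}$. The set $L=\bigcup_{n\geq1}0^n1L_n$ is in $\Delta^1_1$ and in $\bD^0_{\alpha+1}$, and every set in $\cB_\alpha$ reduces to it. By (F1), $L\notin\cB_\alpha$. So $L$ has rank $\alpha+1$.

Let $R$ be finite-state, and suppose that $R=g^{-1}(L)$ with $g$ continuous. Choose $m$ such that every quotient of $R$ that belongs to $\cB_\alpha$ belongs to $\cC_{\alpha,m}$. Let $W$ be the set of prefix-minimal words $u$ with $u^{-1}R\in\cB_\alpha$.

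If $w\in R$, then $g(w)$ begins with some $0^n1$, and so does $g(w')$ for all $w'$ extending a long enough prefix $u$ of $w$. Then $u^{-1}R\leq_W L_n$, so $w$ has a prefix in $W$. For $u\in W$, write $u^{-1}R=E_{u,1}\triangle\cdots\triangle E_{u,m}$ with $E_{u,i}\in\bS^0_\alpha$. The words of $W$ are pairwise incomparable, so $R$ is the symmetric difference of the $m$ sets $\bigcup_{u\in W}uE_{u,i}$. Thus $R\in\cC_{\alpha,m}$, and therefore $L\not\leq_W R$. \ep

We turn to the construction with logarithmic delay. It uses the classical checking of Turing machine computations by two heads \cite{ros}.

\begin{lemma}\label{log}
Let $L\subseteq2^\om$ be in $\Sigma^1_1$, and let $b\geq2$ be an integer. There are an alphabet $\Gamma$, a continuous injection $h:2^\om\to\Gamma^\om$ and a $2$-tape B\"uchi automaton accepting
\[
R=(\Gamma^\om\times\Gamma^\om)\setminus\{(h(x),h(x))\mid x\notin L\},
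\]
such that each pair in $R$ has a successful computation with $\lag_t\leq2+\log_b(\mu_t+1)$ for all $t$.
\end{lemma}

\proo Since $L$ is the projection of an effective $\bP^0_2$-set, there is a recursive set $P$ such that $x\in L$ iff there is $w\in2^\om$ with $(x[n],w[n])\in P$ for infinitely many $n$.

\smallskip\noindent\emph{The coding.} Let $M$ be a Turing machine with one tape, initially blank, whose cells are numbered $1,2,\ldots$. It is deterministic except in one state, from which it moves to one of two different states; this choice supplies the next bit of a word $x\in2^\om$. In its $n$-th stage, $M$ receives $x(n)$ and visits at least the first $2^{n+1}$ cells. For each $w\in\{0,1\}^n$, it marks the cell whose number is $1w$ in binary iff $(x[n],w)\in P$. It ends the stage with a single step in a special \emph{display} state, which is not the initial state.

We slow $M$ down as follows. Before it first visits cell $\ell+1$, it spends at least $b^\ell$ steps counting in base $b$ on an extra track of the cells $1,\dots,\ell$.

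Write the configuration at time $s$ as a word $c_s$ with one letter for each cell visited so far. This letter records the content of the cell, whether the head is on it, and the current state. Then $|c_0|=1$, $|c_s|\leq|c_{s+1}|\leq|c_s|+1$, and
\begin{equation}\label{len}
|c_s|\leq1+\log_b(s+1).
\end{equation}
Let $h(x)=\#c_0\#c_1\#c_2\ldots$, where $\#$ is a new letter, and let $\Gamma$ be the resulting alphabet. The map $h$ is continuous and injective. We take the union of $\cT_{\neq}$ and two automata $\cT_1$ and $\cT_2$. Only their behaviour on pairs $(z,z)$ matters.

\smallskip\noindent\emph{The automaton $\cT_1$} accepts $(z,z)$ iff $z\notin h(2^\om)$. It may check synchronously that $z$ does not begin with $\#c_0\#$. Otherwise it reads synchronously up to and including some $\#$, and moves the first head alone past the next $\#$, over a word $c\#$. It then checks, in $|c|+2$ synchronous steps, that the word ahead of the first head does not begin with $c'\#$ for any successor $c'$ of the configuration $c$ ahead of the second head. Finite memory suffices, since each letter of $c'$ is determined by the move of $M$ and by three neighbouring letters of $c\#$. After a successful check it reads synchronously in an accepting state.

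No check succeeds if $z\in h(2^\om)$. If $z\notin h(2^\om)$ begins with $\#c_0\#$, there is a longest prefix $\#c_0\#\ldots\#c_s\#$ of $z$ that describes a computation of $M$. The check succeeds for $c=c_s$. The lag is $0$ until both heads have read at least $s+1$ letters, and it never exceeds $|c_s|+1$. By (\ref{len}) the required bound holds.

\smallskip\noindent\emph{The automaton $\cT_2$} accepts $(h(x),h(x))$ iff $x\in L$. It first reads $(\#c_0,\#)$, and then works in rounds $s=0,1,\ldots$. When round $s$ begins, the second head has just read the $\#$ before $c_s$, and the first head has read $d$ letters of $c_s$, where $1\leq d\leq|c_s|$. Initially $d=1$.

Both heads move synchronously until the first has read the $\#$ after $c_s$. The second head then has exactly $d$ letters to read, up to and including this $\#$. The next letter on the first tape shows whether $c_{s+1}$ is in the display state.
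\begin{itemize}
\item If it is not, the first head reads one letter for each of these $d$ letters. So $d$ is unchanged.
\item If it is, the first head reads two letters for each of these $d$ letters, and then $e$ more letters, where $e\in\{0,1\}$ is guessed. So $d$ becomes $2d+e$. The automaton passes through an accepting state iff the last letter read by the first head is a marked cell.
\end{itemize}
There are no other visits to accepting states. Let $w\in2^\om$ be the sequence of guesses. At the $n$-th display configuration, $d$ becomes the number $1w[n]$ in binary. This is less than $2^{n+1}$, so the condition $d\leq|c_{s+1}|$ is preserved. An accepting state is visited at that point iff $(x[n],w[n])\in P$. Hence some computation is successful iff $x\in L$. During round $s$, both heads have read at least $s+1$ letters and the lag is at most $|c_{s+1}|$. Again (\ref{len}) gives the required bound. \ep

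It remains to see that accepting all malformed inputs does not change the degree. For Borel sets, the corresponding step in \cite{mscs,wadge} uses the arithmetic of Wadge degrees. The following direct argument covers all analytic sets.

\begin{lemma}\label{absorb}
Let $L\subseteq2^\om$ be analytic with $L\notin\cB_1$. Let $\Omega$ be a finite alphabet and $H:2^\om\to\Omega^\om$ a continuous injection. Then $R=\Omega^\om\setminus H(2^\om\setminus L)$ is Wadge equivalent to $L$.
\end{lemma}

\proo The map $H$ reduces $L$ to $R$. By compactness, it is a homeomorphism onto a closed set.

For the converse, let $T=\{s\in\{0,1\}^\star\mid s^{-1}L\notin\cB_1\}$. This is a non-empty tree in which every node has a child. Let $[T]$ be its set of infinite branches, and let $F=H([T])$, a non-empty closed set. The complement of $F$ is the disjoint union of the cylinders $u\Omega^\om$, where $u$ ranges over the prefix-minimal words with $u\Omega^\om\cap F=\emptyset$.

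Fix such a word $u$. The compact set $H^{-1}(u\Omega^\om)$ misses $[T]$, so it is covered by finitely many cylinders $s2^\om$ with $s\notin T$. It follows that $H^{-1}(u\Omega^\om)\setminus L\in\cB_1$, and hence $u^{-1}R\in\cB_1$. By minimality of $u$, there is $x_u\in[T]$ such that $H(x_u)$ begins with $u[\,|u|-1\,]$. Let $s_u=x_u[\,|u|\,]$. Since $s_u\in T$, (F3) gives $u^{-1}R\leq_W s_u^{-1}L$. So there is a continuous map $g_u:u\Omega^\om\to s_u2^\om$ with $g_u^{-1}(L)=R\cap u\Omega^\om$.

Let $g$ be $H^{-1}$ on $F$ and $g_u$ on each $u\Omega^\om$. Then $R=g^{-1}(L)$. The map $g$ is continuous outside $F$, and its restriction to $F$ is continuous. Finally, suppose that $z_i\to z\in F$ with $z_i\in u_i\Omega^\om$, for minimal words $u_i$ as above. No $u_i$ is a prefix of $z$, so $|u_i|\to\infty$ and $H(x_{u_i})\to z$. Therefore $x_{u_i}\to H^{-1}(z)$. Since $g(z_i)$ and $x_{u_i}$ share their first $|u_i|$ letters, $g(z_i)\to g(z)$. So $g$ is continuous. \ep

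We can now state both thresholds.

\begin{theorem}\label{main}
Let $f:\N\to\N$ be non-decreasing.
\begin{enumerate}
\item If $f$ is bounded, every relation in $\RAT(f)$ is a regular $\om$-language, and so belongs to $\bD^0_3$.
\item If $f$ is unbounded, $\RAT(f)$ contains $\bS^0_\alpha$-complete and $\bP^0_\alpha$-complete relations for every non null recursive $\alpha$. Its Borel ranks are exactly those of the $\Sigma^1_1$-sets.
\item If $\liminf f(n)/\log n=0$, then for every non null recursive $\alpha$, some $\Delta^1_1$-set of rank $\alpha+1$ is not Wadge equivalent to any relation in $\RAT(f)$.
\item If $\liminf f(n)/\log n>0$, every $\Sigma^1_1$-set is Wadge equivalent to a relation in $\RAT(f)$.
\end{enumerate}
\end{theorem}

\proo Item 1 is the classical resynchronization \cite{fs}: a B\"uchi automaton over $\Sigma\times\Gamma$ simulates the computations of bounded lag by storing the unread letters in its state. Item 2 follows from Theorem \ref{borel}, and item 3 from Lemmas \ref{gap} and \ref{miss}.

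For item 4, let $L\subseteq2^\om$ be in $\Sigma^1_1$. If $L\in\cB_1$, then by (F2) it is Wadge equivalent to a regular $\om$-language $E$, and hence to the relation $E\times2^\om$, which is accepted with lag $0$. Otherwise, choose $b$ such that $\log_b(n+1)\leq f(n)$ for all large $n$. The relation $R$ of Lemma \ref{log} then belongs to $\RAT(f)$. Lemma \ref{absorb}, applied to $H(x)=(h(x),h(x))$, gives $R\equiv_W L$. \ep

\section{Concluding remarks}

Kechris, Marker and Sami \cite{kms} proved that the supremum of the Borel ranks of $\Sigma^1_1$-sets is the ordinal $\gamma^1_2$, which lies beyond the recursive ordinals. By Theorem \ref{borel}, almost synchronous relations already have this supremum.

The range between bounded and logarithmic delay has no effect on Borel ranks, but it does affect Wadge degrees. For example, Staiger \cite{sta} proved that every finite-state $\om$-language in $\bD^0_2$ is regular. By Lemma \ref{gap}, every $\bD^0_2$ relation accepted with sublogarithmic delay is therefore regular, while the same class of automata accepts $\bS^1_1$-complete relations.

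We have not determined the full list of Wadge degrees in this intermediate range. In particular, we do not know whether every finite-state $\Delta^1_1$-set is Wadge equivalent to an almost synchronous relation.

\end{document}
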